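\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathpazo,enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pc}{^{\wedge}_p}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\Thick}{\mathrm{Thick}}
\newcommand{\DI}{\mathrm{DI}}

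\begin{document}

\title{Koszul duality for parametrised spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the connected spaces $X$ over which twisted homology detects equivalences of arbitrary parametrised spectra. They are the simply connected spaces whose cohomology over every prime field is polynomial on finitely many even generators. These are also exactly the spaces for which the constant sphere generates all parametrised spectra, and those for which the stable Koszul pre-duality adjunction with $X_+$-comodule spectra is a Quillen equivalence. We give the corresponding classification at each prime.

No connectivity, finiteness or orientability hypothesis is imposed on the spectra. In particular, a spectrum with an action of a torus, $U(n)$, $SU(n)$ or $Sp(n)$ is zero as soon as its homotopy orbits or its homotopy fixed points are zero. The same holds $p$-adically for finite $p$-groups.
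\end{abstract}

{\small\tableofcontents}

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A spectrum $M$ parametrised by a space $X$ has a twisted homology spectrum $X_!M$ and a twisted cohomology spectrum $X_\ast M$. When $X=BG$ these are the homotopy orbits and homotopy fixed points of a spectrum with $G$-action. They are usually the accessible invariants of $M$, so it is basic to ask whether they can vanish when $M$ does not. If $X$ is simply connected and $M$ is bounded below, the lowest homotopy group of $M$ survives to $X_!M$. For unbounded spectra there is no such argument, and the conclusion can fail: complex $K$-theory twisted by a generator of $H^3(S^3;\Z)$ has no homology over $S^3$.

This question underlies the convergence problem for Eilenberg--Moore spectral sequences, studied by Dwyer for ordinary homology \cite{Dw}, by Hodgkin for equivariant $K$-theory \cite{Ho} and by Bauer for Morava $K$-theory \cite{Bau}. It has positive answers for particular coefficients. Greenlees and Shipley treat rational spectra with an action of a connected compact Lie group \cite{GS}. Mathew, Naumann and Noel treat modules over complex oriented $\mathbb{E}_\infty$-rings for groups such as $U(n)$ \cite[Section 7]{MNN}. Hopkins and Lurie \cite{HL}, and Barthel, Carmeli, Schlank and Yanovski \cite{BCSY}, treat chromatically local spectra over suitable $\pi$-finite spaces. These results rest on orientations or on ambidexterity, neither of which is available for the sphere spectrum. To our knowledge, the question for all spectra has not been settled even for actions of the circle.

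The same question decides when Koszul duality holds. Hess and Shipley relate retractive spaces over $X$ and $\Omega X$-modules to comodules over $X_+$, and study these adjunctions after homological localisation \cite{HS}. Braunack-Mayer stabilises them in his combinatorial models to a Quillen adjunction
\begin{equation}\label{eq:preduality}
X_!\colon \Sp^{\mathbb{N}}_X\rightleftarrows X_+\text{-}\mathrm{Comod}^{\mathbb{N}}
\end{equation}
between parametrised spectra and comodule spectra, which he calls stable Koszul \emph{pre}-duality \cite[Section 2.1.1]{BM}.

In this article we determine, for all connected spaces, when pre-duality is duality. The adjunction \eqref{eq:preduality} is a Quillen equivalence if and only if $X_!$ is conservative, if and only if $X_\ast$ is conservative, if and only if \emph{$X$ is simply connected and has finitely generated, evenly graded polynomial cohomology over every prime field} (Theorem \ref{thm:main}). For spaces of finite type, the condition on cohomology says that $H^\ast(X;\Z)$ is a finitely generated polynomial ring. Thus the spaces of Steenrod's realisation problem are singled out by a property of their parametrised stable homotopy theory. At a prime $p$, the condition is that $\pi_1X$ is a finite $p$-group and that the universal cover has polynomial mod $p$ cohomology of the same kind (Theorem \ref{thm:padic}).

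The heart of the article is the proof that polynomial cohomology suffices. Over $MU$ the polynomial generators give a Koszul complex which builds the free module from the constant one. Over the sphere these classes do not exist. In their place we construct a parametrised Thom spectrum $B$ which is built from constant spheres, whose unit splits on fibres, and which absorbs every spherical fibration coming from a decomposable class in $K$-theory. By the Adams conjecture, $B$ then absorbs a multiple of any vector bundle. This lets us build a \emph{compact} parametrised spectrum from constant spheres, and compactness allows the nilpotence theorem to carry the result from $MU$ to the sphere. For the converse, we show that $\Omega X$ must be homologically finite, and then use the classification of $p$-compact groups to show that torsion is always detected by a Morava $K$-theory of height at most three.

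As applications, we characterise the compact Lie groups whose homotopy orbits are conservative, and prove a comparison theorem for fibrations that is valid for every generalised homology theory. We also show that over a polynomial space a parametrised spectrum and its twisted homology have the same Bousfield class.

\paragraph*{Organisation.}
Section \ref{S:weak} collects formal properties of the condition we study. Section \ref{S:obs} shows that it forces polynomial cohomology. Section \ref{S:poly} proves the converse at each prime, and is independent of Section \ref{S:obs}. In Section \ref{S:duality} we assemble the classification and draw consequences.

\paragraph*{Notation and conventions.}
\begin{itemize}
\item $X$ is a connected space with base point $x\colon\ast\to X$ and universal cover $\widetilde X$. We write $\Sp^X=\mathrm{Fun}(X,\Sp)$ for the $\infty$-category presented by $\Sp^{\mathbb{N}}_X$ \cite{ABG,BM}. It is the $\infty$-category of modules over $\Sigma^\infty_+\Omega X$, and the free module $x_!\bS$ is a compact generator.
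\item A map $f$ of spaces has base change functors $f_!\dashv f^\ast\dashv f_\ast$, and the map $X\to\ast$ is again denoted by $X$. The fibrewise smash product is $\otimes$, and $\Hom$ is the mapping spectrum.
\item $\Thick(P)$ and $\Loc(P)$ are the thick and localising subcategories generated by $P$.
\item For a prime $p$, we write $\C_X$ for the $\infty$-category of parametrised $p$-complete spectra. Colimits, tensor products and the functors $f_!$ in $\C_X$ are $p$-completed.
\item A graded algebra is \emph{evenly polynomial} if it is a polynomial algebra on finitely many generators of positive even degree.
\item The Morava $K$-theories $K(n)$ and their connective covers $k(n)$ carry fixed associative ring structures \cite{An}.
\end{itemize}

\section{Weak unipotence}\label{S:weak}

We begin with the formal part of the theory, borrowing terminology from \cite[Section 7]{MNN}.

\begin{definition}
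The space $X$ is \emph{weakly unipotent} if $X_\ast N=0$ implies $N=0$ for all $N\in\Sp^X$. It is \emph{weakly $p$-unipotent} if $(X_\ast N)/p=0$ implies $N/p=0$.
\end{definition}

Since $X_\ast N=\Hom(X^\ast\bS,N)$, weak unipotence says that $\Loc(X^\ast\bS)=\Sp^X$. Since $X_\ast$ commutes with $p$-completion, weak $p$-unipotence says that the unit generates $\C_X$.

\begin{lemma}\label{lem:dual}
If $X$ is weakly unipotent, then $X_!M=0$ implies $M=0$. If $X$ is weakly $p$-unipotent, then $(X_!M)/p=0$ implies $M/p=0$.
\end{lemma}
\begin{proof}
Brown--Comenetz duality $I$ is exact and conservative. Applied fibrewise, it satisfies $X_\ast(IM)\simeq I(X_!M)$.
\end{proof}

\begin{lemma}\label{lem:ext}
Let $F\to X\xrightarrow{f}Y$ be a fibre sequence of connected spaces. If $F$ and $Y$ are weakly $p$-unipotent, then so is $X$.
\end{lemma}
\begin{proof}
We have $X_\ast\simeq Y_\ast f_\ast$, and the fibre of $f_\ast N$ is $F_\ast(N|_F)$.
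\end{proof}

\begin{lemma}\label{lem:completion}
If $X$ is simply connected, restriction is a symmetric monoidal equivalence $\C_{X\pc}\to\C_X$. In particular, $X$ is weakly $p$-unipotent if and only if $X\pc$ is.
\end{lemma}
\begin{proof}
The map $\Omega X\to\Omega(X\pc)$ is a mod $p$ homology equivalence \cite{BK}, so the two spherical group rings have the same $p$-completion.
\end{proof}

\begin{lemma}\label{lem:cells}
Let $X$ be simply connected. If $M\in\C_X$ is bounded below and $H_\ast(X_!M;\F_p)$ is finite dimensional, then $M\in\Thick(x_!\bS\pc)$.
\end{lemma}
\begin{proof}
Suppose $M\neq0$, and let $\pi_b$ be the lowest non-zero homotopy group of $x^\ast M$. It is derived $p$-complete, so $\pi_b/p\cong H_b(X_!M;\F_p)$ is non-zero. Lifting a basis gives a map $\bigoplus\Sigma^bx_!\bS\pc\to M$. Its cofibre is bounded below, and the mod $p$ homology of its image under $X_!$ has smaller dimension. We conclude by induction on this dimension.
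\end{proof}

\section{Obstructions}\label{S:obs}

In this section we construct non-zero parametrised spectra with vanishing homology. They are telescopes of free modules over a ring spectrum $k$, and their existence is governed by the Pontryagin ring $k_\ast(\Omega X)$.

\subsection{Finiteness}

For an associative ring spectrum $k$, let $J_k(X)$ be the kernel of the augmentation $k_\ast(\Omega X)\to k_\ast$. Following Bass \cite{Bas}, we call it \emph{$T$-nilpotent} if every sequence $a_1,a_2,\dots$ of its homogeneous elements has $a_1\cdots a_n=0$ for some $n$.

\begin{lemma}\label{lem:telescope}
If $J_k(X)$ is not $T$-nilpotent, there is a non-zero parametrised $k$-module $M$ with $X_!M=0$.
\end{lemma}
\begin{proof}
Right multiplication by $a\in J_k(X)$ is a graded self-map of the free module $x_!k$, and $X_!$ takes it to the zero map of $k$. Given a sequence with all $a_1\cdots a_n\neq0$, let $M$ be the telescope of right multiplication by $a_1,a_2,\dots$. Then $X_!M=0$, while the image of $1$ in $\pi_\ast x^\ast M$ is non-zero.
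\end{proof}

The last step of the next proof is the graded form of Sweedler's theorem that a Hopf algebra containing an integral is finite dimensional \cite{Sw}.

\begin{lemma}\label{lem:finite}
Let $k$ be $\Q$ or $\F_p$, and suppose that $J_{Hk}(X)$ is $T$-nilpotent. Then $H_\ast(\Omega\widetilde X;k)$ is finite dimensional. The group $\pi_1X$ is trivial if $k=\Q$, and is a finite $p$-group if $k=\F_p$.
\end{lemma}
\begin{proof}
Let $H$ be either of the augmented subalgebras $k[\pi_1X]$ and $H_\ast(\Omega\widetilde X;k)$ of $H_\ast(\Omega X;k)$, with augmentation ideal $J$. There is a non-zero homogeneous $t\in H$ with $tJ=0$. Otherwise, starting from $1$, we could choose $a_1,a_2,\ldots\in J$ successively with all $a_1\cdots a_n\neq0$.

For $H=k[\pi_1X]$, the element $t$ is invariant under translation, so $\pi_1X$ is finite. Each $g-1$ is nilpotent, which forces $g=1$ in characteristic zero and forces $g$ to have $p$-power order in characteristic $p$.

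Now let $H=H_\ast(\Omega\widetilde X;k)$, a connected graded Hopf algebra with coproduct $\Delta$. Choose a finite dimensional graded subspace $W$ with $\Delta(t)\in W\otimes H$. By induction on degree, $H\otimes H$ is spanned by products $\Delta(c)(1\otimes b)$. Since $\Delta(t)\Delta(c)=\Delta(tc)$ is a scalar multiple of $\Delta(t)$, it follows that
\[
\Delta(t)(h\otimes1)\in\Delta(t)(1\otimes H)\subseteq W\otimes H
\]
for all homogeneous $h\in H$. The component of $\Delta(t)(h\otimes1)$ in $H\otimes H_{|t|}$ is $\pm h\otimes t$. Hence $h\in W$, and so $H=W$.
\end{proof}

\subsection{Torsion}

A simply connected $p$-complete space with finite dimensional mod $p$ loop homology is the classifying space of a connected $p$-compact group \cite{DW94}. We use the following facts about such spaces.

\begin{theorem}[{\cite[Theorems 1.2, 1.6 and 12.1]{AGMV}, \cite[Theorem 1.1]{AG09}}]\label{thm:pcompact}
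Let $X$ be the classifying space of a connected $p$-compact group. Then $X\simeq BG\pc\times X'$ for a compact connected Lie group $G$. If $p=2$, then $X'=B\DI(4)^s$ for some $s\geq0$. If $p$ is odd, then $H^\ast(X';\F_p)$ is evenly polynomial, and there is a monomorphism $X\to BU(n)\pc$ for some $n$, that is, a map whose fibre has finite dimensional mod $p$ homology.
\end{theorem}

By Borel \cite{Bo}, $H^\ast(BG;\F_p)$ is evenly polynomial if and only if $H_\ast(G;\Z)$ has no $p$-torsion. We show that the remaining cases are obstructed.

\begin{lemma}\label{lem:lie}
Let $G$ be a compact connected Lie group with $p$-torsion in its homology. Then $J_{K(n)}(BG)$ contains a homogeneous element that is not nilpotent, for $n=1$ or $n=2$.
\end{lemma}
\begin{proof}
Suppose first that $\pi_1G$ has $p$-torsion, and put $n=1$ and $d=2$. Projection onto a direct summand $\Z/p^j$ of $\pi_1G$, followed by the Bockstein, gives a loop map $f\colon G\to K(\Z,2)$. The class $f^\ast\iota$ generates a direct summand $\Z/p^j$ of $H^2(G;\Z)$, so it is non-zero mod $p$. Let $y\in BP^2(K(\Z,2))$ be the orientation class.

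Suppose instead that $\pi_1G$ has no $p$-torsion. As a space, $G$ is the product of its derived subgroup and a torus, and the derived subgroup is mod $p$ equivalent to its universal cover. So there is a simple, simply connected group with $p$-torsion and a homomorphism from it to $G$ which is injective on Morava $K$-homology. We may replace $G$ by this group. Then $G$ is $\mathrm{Spin}(m)$ with $m\geq7$ or an exceptional group at $p=2$, one of $F_4,E_6,E_7,E_8$ at $p=3$, or $E_8$ at $p=5$. In every case the generator $x_3\in H^3(G;\F_p)$ has $Q_1x_3\neq0$; this class is $x_3^2$ for $p=2$ and $\pm\beta P^1x_3$ for odd $p$ \cite{MT}. Put $n=2$ and $d=2p+2$, and let $f\colon G\to K(\Z,3)$ be the loop of a generator of $H^4(BG;\Z)$. The boundary map $H\Z_{(p)}\to\Sigma^{2p-1}BP\langle1\rangle$ gives a class in $BP\langle1\rangle^d(K(\Z,3))$ reducing to a unit multiple of $Q_1\iota$. By Wilson's splitting theorem \cite{Wi}, it lifts to a class $y\in BP^d(K(\Z,3))$.

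In both cases $f^\ast y$ has non-zero image in $H^d(G;\F_p)$. Differentials in the Atiyah--Hirzebruch spectral sequence for $K(n)^\ast(G)$ have length at least $2p^n-1>d$, so none can hit this image. Thus $f$ is non-zero on reduced $K(n)$-cohomology, and hence on reduced $K(n)$-homology. The ring $K(n)_\ast K(\Z,n+1)$ is a tensor product of algebras of the form $K(n)_\ast[b]/(b^p\pm v_n^{p^i}b)$, by \cite[Theorem 12.1]{RW} and, for $p=2$, \cite[Appendix]{JW}. It therefore has no non-zero homogeneous nilpotent elements. Any homogeneous element of $J_{K(n)}(BG)$ not killed by the ring map $f_\ast$ has the required property.
\end{proof}

\begin{lemma}\label{lem:di4}
At $p=2$, the ideal $J_{K(3)}(B\DI(4))$ contains a homogeneous element that is not nilpotent.
\end{lemma}
\begin{proof}
Write $G=\DI(4)$. The algebra $H^\ast(BG;\F_2)=\F_2[c_8,c_{12},c_{14},c_{15}]$ is the algebra of $GL_4(\F_2)$-invariants in $H^\ast((B\Z/2)^4;\F_2)$, compatibly with Steenrod operations \cite{DW93}. Here $c_{15}$ is the product of the non-zero linear forms $w$, so
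\[
Q_3c_{15}=c_{15}\sum_{w\neq0}w^{15}=c_{15}^2 .
\]
Indeed, the sum is an invariant of degree $15$, and it takes the value $1$ at a basis of $\F_{16}$ over $\F_2$.

The Eilenberg--Moore spectral sequence collapses. So $H_\ast(G;\F_2)$ has Poincar\'e polynomial $(1+t^7)(1+t^{11})(1+t^{13})(1+t^{14})$, and the suspension $\sigma c_{15}\in H^{14}(G;\F_2)$ is non-zero. In particular $H_{14}$ is one dimensional, and $H_i=0$ for $i=28,29,43$ and for $i>45$. Since $|v_3|=14$, the Atiyah--Hirzebruch spectral sequence shows that $\widetilde{k(3)}_{14}(G)$ is spanned by a class $a$ lifting the generator of $H_{14}$, that $a$ is not $v_3$-torsion, and that $\widetilde{k(3)}_{28}(G)$ is spanned by $v_3a$. Thus $a^2$ is either $v_3a$ or $0$. In the first case the image of $a$ in $K(3)_\ast(G)$ is not nilpotent.

Suppose that $a^2=0$. The projective plane $P\to BG$ is the cofibre of the Hopf construction $\Sigma G\wedge G\to\Sigma G$, which takes $\Sigma(a\otimes a)$ to $\Sigma a^2=0$. So there is a class $z\in k(3)_{30}(P)$ mapping to $\Sigma^2(a\otimes a)$ under $P\to\Sigma^2G\wedge G$. The restriction of $c_{15}^2$ to $P$ is the pullback of $\sigma c_{15}\otimes\sigma c_{15}$ along this map \cite{BT}. Hence the image $\bar z\in H_{30}(P;\F_2)$ satisfies $\langle c_{15}^2,\bar z\rangle=1$. But $Q_3$ is the first $k$-invariant of $k(3)$, so $\langle Q_3c_{15},\bar z\rangle=0$. This is a contradiction.
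\end{proof}

\begin{theorem}\label{thm:necessary}
Suppose that $(X_!M)/p=0$ implies $M/p=0$ for all $M\in\Sp^X$. Then $\pi_1X$ is a finite $p$-group and $H^\ast(\widetilde X;\F_p)$ is evenly polynomial.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:telescope}, $J_k(X)$ is $T$-nilpotent for $k=H\F_p$ and for $k=K(n)$, $n\geq1$. By Lemma \ref{lem:finite}, $\pi_1X$ is a finite $p$-group and $\widetilde X\pc$ is the classifying space of a connected $p$-compact group. The ideal $J_{K(n)}(\widetilde X\pc)=J_{K(n)}(\widetilde X)$ is contained in $J_{K(n)}(X)$, so its homogeneous elements are nilpotent. The same then holds for each factor in Theorem \ref{thm:pcompact}. By Lemmas \ref{lem:lie} and \ref{lem:di4}, the Lie factor has no $p$-torsion and there is no factor $B\DI(4)$.
\end{proof}

\section{Polynomial spaces}\label{S:poly}

We now prove that a simply connected space with evenly polynomial mod $p$ cohomology is weakly $p$-unipotent. We first treat complex oriented coefficients, and then pass to the sphere.

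\subsection{Complex oriented theory}

The following is the usual Koszul complex argument; compare \cite{GS} and \cite[Section 7]{MNN}.

\begin{lemma}\label{lem:koszul}
Let $X$ be simply connected, let $k$ be a prime field, and suppose that $H^\ast(X;k)$ is evenly polynomial.
\begin{enumerate}[label=\emph{(\roman*)}]
\item $H_\ast(\Omega X;k)$ is finite dimensional and $x_!Hk\in\Thick(X^\ast Hk)$.
\item If $k=\F_p$, then $x_!MU\pc\in\Thick(X^\ast MU\pc)$ in $\C_X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $x_1,\dots,x_r$ be polynomial generators, with $|x_i|=2d_i$, and let $E$ be $Hk$ or $MU\pc$. The $x_i$ lift to reduced classes in $E^\ast(X)$, since the obstructions lie in cohomology groups of odd degree. Regard the lifts as maps $\Sigma^{-2d_i}X^\ast E\to X^\ast E$, and let $K\in\Thick(X^\ast E)$ be the tensor product over $E$ of their cofibres. Null-homotopies at the base point give a map $x^\ast K\to E$ which is the identity on the bottom cell. Let $\kappa\colon K\to x_\ast E$ be its adjoint.

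For $E=Hk$, the $x_i$ form a regular sequence, so $X_\ast\kappa$ is an equivalence $Hk\to Hk$. The cofibre $Q$ of $\kappa$ is bounded above. As $X$ is simply connected, a highest non-zero homotopy group of $x^\ast Q$ would also be one of $X_\ast Q=0$. So $\kappa$ is an equivalence, and taking fibres shows that $H^\ast(\Omega X;k)$ has dimension $2^r$.

For $E=MU\pc$, we now know from Lemma \ref{lem:cells}, applied to a point, that $(\Sigma^\infty_+\Omega X)\pc$ is a finite $p$-complete spectrum. So $x^\ast\kappa$ is a map of perfect $E$-modules. It is an equivalence after base change to $H\F_p$, hence an equivalence.

In both cases $x_\ast E$ is a dualisable parametrised $E$-module with dual $x_!E$. Dualising $K\simeq x_\ast E$ completes the proof.
\end{proof}

The next lemma is the only place where the nilpotence theorem enters. We use it in the form that a ring spectrum $R$ with $MU\otimes R=0$ is zero \cite[Theorem 1]{DHS}.

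\begin{lemma}\label{lem:generate}
Let $X$ be simply connected with evenly polynomial mod $p$ cohomology. Let $M\in\C_X$ lie in $\Thick(x_!\bS\pc)$, and suppose that $x^\ast M$ has $\bS\pc$ as a retract. If $N\in\C_X$ satisfies $\Hom(M,N)=0$, then $N=0$.
\end{lemma}
\begin{proof}
We work in the uncompleted category $\Sp^X$, and put $A=x_!\bS$ and $P=M/p$. The object $P$ lies in $\Thick(A/p)$, so it is compact. The localisation $L\colon\Sp^X\to\Sp^X$ with kernel $\Loc(P)$ therefore preserves colimits, and so commutes with tensoring by spectra. The spectrum
\[
R=x^\ast LA\simeq\Hom(A,LA)\simeq\End(LA)
\]
is a ring spectrum.

The fibre of $P$ is a finite $p$-torsion spectrum, so tensoring with $P$ inverts $p$-adic equivalences. Lemma \ref{lem:koszul}(ii) thus gives
\[
P\otimes MU\otimes A\in\Thick(P\otimes MU)\subseteq\Loc(P).
\]
By the projection formula $P\otimes A\simeq x_!x^\ast P$, which has $A/p$ as a retract. Hence $L(MU\otimes A/p)=0$, that is, $MU\otimes R/p=0$. The ring spectrum $\End(\bS/p)\otimes R$ is then $MU$-acyclic, so it is zero. It follows that $R/p=0$, which says that $A/p\in\Loc(P)$.

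If $\Hom(M,N)=0$, then $\Hom(P,N)=0$, and so $\Hom(A/p,N)=0$. Thus $N/p=0$, and $N=0$ because $N$ is $p$-complete.
\end{proof}

\subsection{Spherical theory}

Throughout this subsection $X$ is simply connected and $p$-complete, and
\[
H^\ast(X;\F_p)=\F_p[x_1,\dots,x_r],\qquad|x_i|=2d_i .
\]
We work in $\C_X$, with unit $\one$, and put $\U=\Loc(\one)$. Note that $\U$ is closed under tensor products. Our aim is to find an object of $\U$ to which Lemma \ref{lem:generate} applies.

For a connected space $W$, let $\widetilde K(W)=[W,BU\pc]$ be its reduced $p$-adic $K$-theory. The $J$-homomorphism assigns to $\alpha\in\widetilde K(W)$ an invertible object $S^\alpha\in\C_W$ with fibre $\bS\pc$. This is natural in $W$, and $S^{\alpha+\beta}\simeq S^\alpha\otimes S^\beta$. The Adams conjecture \cite{Qu,Su} says that
\begin{equation}\label{eq:adams}
S^{\psi^q\alpha}\simeq S^\alpha\qquad\text{for $q$ prime to $p$.}
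\end{equation}
It holds for arbitrary $W$, since it holds for the universal class on $BU$: the stable stems in positive degree are finite, so there is no $\lim^1$ term.

The Atiyah--Hirzebruch spectral sequence of $X$ collapses, so the $p$-adic $K$-theory ring of $X$ is $\Z_p[[y_1,\dots,y_r]]$, where $y_i$ has filtration $2d_i$ and lifts $x_i$. Write $I=\widetilde K(X)=(y_1,\dots,y_r)$.

\begin{lemma}\label{lem:adams}
There is an integer $m\geq1$ such that for every $\beta\in I$ there is $\gamma\in I^2$ with $S^{m\beta}\simeq S^\gamma$.
\end{lemma}
\begin{proof}
Fix an integer $q\geq2$ prime to $p$. The $\Z_p$-module $I/I^2$ is free on the $y_i$. In this basis, ordered by filtration, $\psi^q$ is triangular with diagonal entries $q^{d_i}$. So the cokernel of $\psi^q-1$ on $I/I^2$ is killed by $m=\prod_i(q^{d_i}-1)$. Write $m\beta=(\psi^q-1)\delta+\gamma$ with $\gamma\in I^2$, and apply \eqref{eq:adams}.
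\end{proof}

\begin{construction}\label{cons:B}
Let $Z=(BU\pc)^r$, with its additive structure and base point $0$, and let $z_i\in\widetilde K(Z)$ be the $i$-th projection. Put
\[
\zeta=\sum_{i=1}^ry_i\times z_i\in\widetilde K(X\times Z),\qquad B=\pi_!S^\zeta\in\C_X,
\]
where $\pi\colon X\times Z\to X$ is the projection. The class $\zeta$ vanishes on $X\times\{0\}$, so the inclusion of $0$ in $Z$ induces a map $u\colon\one\to B$.
\end{construction}

The point of the construction is that $\zeta$ vanishes on \emph{both} axes. The proof of the third property below is the shearing argument familiar from the Thom isomorphism \cite{Ma}.

\begin{lemma}\label{lem:B}
The object $B$ has the following properties:
\begin{enumerate}[label=\emph{(\roman*)}]
\item $B\in\U$;
\item $x^\ast u$ is a split monomorphism;
\item $B\otimes S^\gamma\simeq B$ for every $\gamma\in I^2$.
\end{enumerate}
\end{lemma}
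\begin{proof}
By definition, $B$ is the colimit of the functor $Z\to\C_X$ sending $z$ to the restriction of $S^\zeta$ to $X\times\{z\}$. As $Z$ is connected, every value of this functor is equivalent to its value $\one$ at $0$. This proves (i).

The class $\zeta$ vanishes on $\{x\}\times Z$. So $x^\ast B\simeq(\Sigma^\infty_+Z)\pc$, and $x^\ast u$ is the inclusion of the base point. This proves (ii).

For (iii), write $\gamma=\sum_is_iy_i$ with $s_i\in I$, and regard $s=(s_1,\dots,s_r)$ as a map $X\to Z$. The map $\theta(w,z)=(w,z+s(w))$ is a self-equivalence of $X\times Z$ over $X$, and $\theta^\ast\zeta=\zeta+\pi^\ast\gamma$. By the projection formula,
\[
B\simeq\pi_!\theta^\ast S^\zeta\simeq\pi_!(S^\zeta\otimes\pi^\ast S^\gamma)\simeq B\otimes S^\gamma.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:cancel}
If $M\in\Thick(x_!\bS\pc)$ and $B\otimes M\in\U$, then $M\in\U$.
\end{lemma}
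\begin{proof}
Let $\varphi\colon F\to\one$ be the fibre of $u$. By Lemma \ref{lem:B}, $F\in\U$ and $x^\ast\varphi$ is null. Hence $\varphi\otimes x_!\bS\pc\simeq x_!x^\ast\varphi$ is null. The objects $P$ for which $\varphi^{\otimes e}\otimes P$ is null for some $e$ form a thick subcategory, the exponents adding in cofibre sequences. So $\varphi^{\otimes e}\otimes M$ is null for some $e$, and $M$ is a retract of $\mathrm{cofib}(\varphi^{\otimes e})\otimes M$. This object has a finite filtration with layers $F^{\otimes j}\otimes(B\otimes M)$, $0\leq j<e$, all of which lie in $\U$.
\end{proof}

We obtain a suitable $M$ from a unitary embedding, as in the construction of compact approximations to trivial modules in \cite{DGI}.

\begin{lemma}\label{lem:stiefel}
Let $V$ be the standard representation of $U(\nu)$. In $\Sp^{BU(\nu)}$, the free module lies in the thick subcategory generated by the representation spheres $S^{jV}$, $0\leq j\leq\nu$.
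\end{lemma}
\begin{proof}
Let $W_j$ be the $U(\nu)$-space of isometric embeddings $\mathbb{C}^j\to V$, so that $W_0$ is a point and $W_\nu$ is a free orbit. The map $W_{j+1}\to W_j$ is the sphere bundle of an equivariant vector bundle $\xi$ with $\xi\oplus\mathbb{C}^j\cong V$. This gives cofibre sequences
\[
\Sigma^\infty_+W_{j+1}\longrightarrow\Sigma^\infty_+W_j\longrightarrow\Sigma^{-2j}S^V\otimes\Sigma^\infty_+W_j,
\]
and the claim follows by induction on $j$.
\end{proof}

\begin{theorem}\label{thm:sufficient}
A simply connected space with evenly polynomial mod $p$ cohomology is weakly $p$-unipotent.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:completion} we may assume that $X$ is $p$-complete. By Lemma \ref{lem:koszul}(i), it is the classifying space of a connected $p$-compact group. There is a monomorphism $\rho\colon X\to BU(n)\pc$. For odd $p$ this is part of Theorem \ref{thm:pcompact}. For $p=2$, the cohomology of $B\DI(4)$ is not even, so $X\simeq BG^\wedge_2$ and we take a faithful representation of $G$. Let $\beta\in I$ be the stable class of $\rho$.

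Take $m$ as in Lemma \ref{lem:adams} and put $\nu=mn$. Composing $\rho$ with the diagonal $U(n)\to U(\nu)$ gives a monomorphism $\rho_m\colon X\to BU(\nu)\pc$, with fibre $Y$. Let $M\in\C_X$ be the pullback along $\rho_m$ of the free $p$-complete module. Then
\[
x^\ast M\simeq(\Sigma^\infty_+U(\nu))\pc,\qquad X_!M\simeq(\Sigma^\infty_+Y)\pc .
\]
So $x^\ast M$ has $\bS\pc$ as a retract, and $M\in\Thick(x_!\bS\pc)$ by Lemma \ref{lem:cells}.

Identify $\C_{BU(\nu)\pc}$ with $\C_{BU(\nu)}$ by Lemma \ref{lem:completion}. Then $\rho_m^\ast S^V\simeq\Sigma^{2\nu}S^{m\beta}$, so Lemma \ref{lem:stiefel} places $M$ in the thick subcategory generated by the $S^{jm\beta}$. By Lemmas \ref{lem:adams} and \ref{lem:B}(iii), $B\otimes S^{jm\beta}\simeq B$ for all $j\geq0$. Therefore
\[
B\otimes M\in\Thick(B)\subseteq\U,
\]
and $M\in\U$ by Lemma \ref{lem:cancel}.

If $N\in\C_X$ has $X_\ast N=0$, then $\Hom(-,N)$ vanishes on $\U$, and in particular on $M$. Lemma \ref{lem:generate} gives $N=0$.
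\end{proof}

\begin{corollary}\label{cor:pgroup}
The classifying space of a finite $p$-group is weakly $p$-unipotent.
\end{corollary}
\begin{proof}
By Lemma \ref{lem:ext} it suffices to treat the cyclic group $C_p$, with generator $g$. Let $i\colon BC_p\to BS^1$ be the standard map, and let $N$ be $p$-complete with $(BC_p)_\ast N=0$. Theorem \ref{thm:sufficient} for $BS^1$ gives $i_\ast N=0$. The fibre of $i$ is a circle mapping to $g$, so $x^\ast i_\ast N$ is the fibre of $g-1$ acting on $x^\ast N$. Hence $g-1$ is invertible on $\pi_\ast(x^\ast N/p)$. It is also nilpotent there, because $(g-1)^p\in p\Z[C_p]$ and these groups are killed by $p^2$. Thus $N/p=0$.
\end{proof}

\section{Koszul duality}\label{S:duality}

It remains to combine the two preceding sections and to translate the result into the model categories of \cite{BM}.

\subsection{Classification}

\begin{theorem}\label{thm:padic}
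For a connected space $X$ and a prime $p$, the following are equivalent:
\begin{enumerate}[label=\emph{(\roman*)}]
\item $(X_!M)/p=0$ implies $M/p=0$ for all $M\in\Sp^X$;
\item $(X_\ast N)/p=0$ implies $N/p=0$ for all $N\in\Sp^X$;
\item $\pi_1X$ is a finite $p$-group and $H^\ast(\widetilde X;\F_p)$ is evenly polynomial.
\end{enumerate}
\end{theorem}
\begin{proof}
Lemma \ref{lem:dual} gives (ii)$\Rightarrow$(i), and Theorem \ref{thm:necessary} gives (i)$\Rightarrow$(iii). For (iii)$\Rightarrow$(ii), apply Lemma \ref{lem:ext} to $\widetilde X\to X\to B\pi_1X$, using Theorem \ref{thm:sufficient} and Corollary \ref{cor:pgroup}.
\end{proof}

\begin{theorem}[Koszul duality]\label{thm:main}
For a connected simplicial set $X$, the following are equivalent:
\begin{enumerate}[label=\emph{(\roman*)}]
\item the stable pre-duality adjunction \eqref{eq:preduality} is a Quillen equivalence;
\item $X_!\colon\Sp^X\to\Sp$ is conservative;
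\item $X_\ast\colon\Sp^X\to\Sp$ is conservative; equivalently, $X^\ast\bS$ generates $\Sp^X$;
\item $X$ is simply connected and $H^\ast(X;k)$ is evenly polynomial for every prime field $k$.
\end{enumerate}
If the integral homology of $X$ is degreewise finitely generated, these conditions hold if and only if $X$ is simply connected and $H^\ast(X;\Z)$ is a finitely generated polynomial ring.
\end{theorem}
\begin{proof}
(i)$\Leftrightarrow$(ii). Weak equivalences of comodule spectra are created by the forgetful functor, and $X_!$ preserves all stable weak equivalences \cite[Sections 2.1.1 and 2.2]{BM}. The right adjoint in \eqref{eq:preduality} applies the functor $X\star(-)$ of \cite[Section 1.3]{BM} levelwise. For a pointed simplicial comodule $N$, the simplices of $X\star N$ are those of $X$ together with the simplices of $N$ other than the base point. So the counit $X_!(X\star N)\to N$ is an isomorphism, and the derived counit of \eqref{eq:preduality} is always a weak equivalence. By \cite[Corollary 1.3.16]{Hov}, the adjunction is a Quillen equivalence if and only if $X_!$ reflects weak equivalences between cofibrant objects.

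(iii)$\Rightarrow$(ii) is Lemma \ref{lem:dual}.

(ii)$\Rightarrow$(iv). By Lemmas \ref{lem:telescope} and \ref{lem:finite} with $k=\Q$, the space $X$ is simply connected and $H_\ast(\Omega X;\Q)$ is finite dimensional. This Hopf algebra is therefore exterior on odd primitives. So the rational homotopy of $X$ is finite dimensional and even, and $H^\ast(X;\Q)$ is evenly polynomial. Applying (ii) to objects $M/p$ verifies condition (i) of Theorem \ref{thm:padic}, which deals with the fields $\F_p$.

(iv)$\Rightarrow$(iii). Suppose $X_\ast N=0$. By Theorem \ref{thm:padic}, $N/p=0$ for every $p$, so $N$ is rational. By Lemma \ref{lem:koszul}(i), $x_!H\Q\in\Loc(X^\ast\bS)$. Hence $x^\ast N\simeq\Hom(x_!H\Q,N)=0$.

For the last statement, a polynomial ring over $\Z$ has even generators by graded commutativity, so it gives (iv). Conversely, (iv) implies that $H^\ast(X;\Z)$ is free and even. The Poincar\'e series of $H^\ast(X;k)$ is then independent of $k$, and hence so are the degrees of its polynomial generators. It follows that the module of indecomposables of $H^\ast(X;\Z)$ is free of finite rank. Lifting a basis gives a surjection from a polynomial ring, which is an isomorphism by comparing Poincar\'e series.
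\end{proof}

\begin{remark}
By Andersen and Grodal's solution of Steenrod's problem \cite{AG08}, the integral cohomology rings that occur are those of finite products of the spaces $\mathbb{CP}^\infty$, $BSU(n)$ and $BSp(n)$. For reduced $X$, parametrised spectra are Quillen equivalent to $\Sigma^\infty_+\Omega X$-modules \cite{BM}, so Theorem \ref{thm:main} also decides when modules over the loop space are equivalent to comodule spectra.
\end{remark}

\begin{remark}
The comodules in Theorem \ref{thm:main} are the strict comodules of \cite{HS,BM}. We make no claim about homotopy coherent comodules, or about convergence of the cobar tower for arbitrary spectra. Over $MU$ the free module is built from the constant one in finitely many steps, whereas our construction over the sphere uses an infinite colimit.
\end{remark}

\begin{example}
No simply connected, non-contractible finite complex satisfies Koszul duality. Neither do $BSO(3)$ and $BG_2$, although their loop spaces are finite. The proof of Lemma \ref{lem:lie} gives a non-zero parametrised $K(1)$-module with no homology over $BSO(3)$, and such a $K(2)$-module over $BG_2$, both at $p=2$.
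\end{example}

\subsection{Applications}

We first specialise to classifying spaces. The following is a form of Nakayama's lemma for arbitrary spectra.

\begin{corollary}
Let $G$ be a compact Lie group with identity component $G_0$. Each of the functors $(-)_{hG}$ and $(-)^{hG}$ is conservative on spectra with $G$-action if and only if $G$ is connected and $H_\ast(G;\Z)$ is torsion free. Each detects $p$-adic equivalences if and only if $\pi_0G$ is a $p$-group and $H_\ast(G_0;\Z)$ has no $p$-torsion.
\end{corollary}
\begin{proof}
Apply Theorems \ref{thm:padic} and \ref{thm:main} to $BG$, and use Borel's criterion for polynomial cohomology.
\end{proof}

For the last two results, let $X$ satisfy the conditions of Theorem \ref{thm:main}.

\begin{corollary}[Comparison theorem]
Let $f\colon Y\to Y'$ be a map of fibrations over $X$, and let $E$ be any spectrum. Then $f$ is an isomorphism in $E$-homology if and only if the induced map of fibres is. The same holds for $E$-cohomology.
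\end{corollary}
\begin{proof}
Let $M\in\Sp^X$ be the cofibre of the map of fibrewise suspension spectra induced by $f$. Apply conservativity of $X_!$ to $E\otimes M$, and conservativity of $X_\ast$ to the fibrewise function spectrum $F_X(M,X^\ast E)$.
\end{proof}

\begin{corollary}
For every $M\in\Sp^X$, the spectra $X_!M$ and $x^\ast M$ generate the same localising subcategory of $\Sp$, and so have the same Bousfield class. In particular, every Thom spectrum of a stable spherical fibration over $X$ generates $\Sp$.
\end{corollary}
\begin{proof}
For any spectrum $E$ we have $\Hom(X_!M,E)\simeq X_\ast F_X(M,X^\ast E)$. This vanishes if and only if the fibre $\Hom(x^\ast M,E)$ does. A localising subcategory generated by one object is determined by its right orthogonal.
\end{proof}

\end{document}
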